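\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cS}{\mathcal S}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\osc}{\operatorname{osc}}

\title[Spline quadrature at the Demko points]
  {Positivity of Spline Quadrature at the Demko Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that interpolatory quadrature at the Demko points, the extrema of the
Chebyshev spline, has positive weights for every degree and every knot vector.
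This settles a positivity problem raised by Voet and Sande for mass lumping in
isogeometric analysis.  The nodes and weights satisfy the
Chebyshev--Markov--Stieltjes inequalities
\[
 \tau_i-\tau_1<w_1+\cdots+w_i<\tau_{i+1}-\tau_1 .
\]
For a Jacobi weight, positivity holds in all spline spaces exactly when both
exponents are nonpositive.  We also show that the lumped and consistent mass
matrices are spectrally equivalent, with no assumption on the mesh.
\end{abstract}

\maketitle

\section{Introduction and main theorem}\label{sec:intro}

Let $p\geq1$ be an integer, and let
\begin{equation}\label{eq:knots}
 a=t_1=\cdots=t_{p+1}<t_{p+2}\leq\cdots\leq t_n<t_{n+1}=\cdots=t_{n+p+1}=b
\end{equation}
be a knot vector in which no interior knot occurs more than $p$ times.  Write
$\cS\subset C[a,b]$ for the $n$-dimensional space of splines of degree $p$ on
these knots.  Nodes $\tau_1<\cdots<\tau_n$ that are unisolvent for $\cS$
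determine a Lagrange basis $L_1,\ldots,L_n$ by $L_i(\tau_j)=\delta_{ij}$.
They also determine the oscillating spline and, for a weight function $\rho$,
the quadrature weights:
\begin{equation}\label{eq:def}
 c=\sum_{i=1}^{n}(-1)^{n-i}L_i,\qquad
 w_i(\rho)=\int_a^bL_i\rho\,dx .
\end{equation}
The rule $\sum_iw_i(\rho)f(\tau_i)$ integrates $f\rho$ exactly for
$f\in\cS$.  We abbreviate $w_i=w_i(1)$.

Clearly $\|c\|_\infty\geq1$.  Equality holds for exactly one choice of nodes,
the \emph{Demko points}, and $c$ is then the \emph{Chebyshev spline}
\cite{Demko1985,Morken1984}, \cite[Chapter~XIII]{deBoor2001}.  Except in
Proposition~\ref{prop:threshold}, the nodes are always the Demko points.

\begin{theorem}[Positivity of the Demko weights]\label{thm:positive}
For every degree and every knot vector \eqref{eq:knots}, the weights
$w_1,\ldots,w_n$ are positive.  More generally, if $\alpha,\beta>-1$ and
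$\rho(x)=(x-a)^\alpha(b-x)^\beta$, then
\begin{equation}\label{eq:classification}
 w_i(\rho)>0\ \text{for all $p$, all knots and all $i$}
 \quad\Longleftrightarrow\quad
 \alpha\leq0\ \text{and}\ \beta\leq0 .
\end{equation}
\end{theorem}

Without interior knots, $c$ is a Chebyshev polynomial and the rule is that of
Clenshaw and Curtis \cite{ClenshawCurtis1960}.  Imhof proved in 1963 that its
weights are positive \cite{Imhof1963}.  Fej\'er had treated the two related
open rules in 1933 \cite{Fejer1933}.  These results rest on explicit
trigonometric sums.  For a general knot vector there is no formula even for the
nodes.

The Demko points were introduced for a different purpose.  Demko showed in 1985
that interpolation at them is bounded in the uniform norm independently of the
knots \cite{Demko1985}.  Jia showed in 1988 that the more familiar Greville
abscissae lack this property in high degree \cite{Jia1988}.  Stability of
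interpolation bounds $\sum_i|w_i|$, but it leaves the signs of the weights
open.

The signs became important in explicit structural dynamics.  In the basis
$(L_i)$, the row sums of the mass matrix $(\int L_iL_j)$ are the $w_i$.
Replacing the mass matrix by $\diag(w_i)$ is the spline counterpart of the
lumping used with spectral elements; see Li and Wang \cite{LiWang2022}.  A
negative weight makes the lumped matrix indefinite and the time integration
unstable.  Voet and Sande \cite{VoetSande2025} identified this as one of the
main obstacles to the method.  They observed negative weights at the Greville
abscissae already in low degree, turned to the Demko points, and stated a
conjecture in terms of the oscillating spline
\cite[Conjecture~4.20]{VoetSande2025}.  We take up the problem in the following
form: does the condition $\|c\|_\infty=1$, or some weaker bound on
$\|c\|_\infty$, force the weights to be positive?  Theorem~\ref{thm:positive}
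shows that $\|c\|_\infty=1$ does.  Proposition~\ref{prop:threshold} shows that
no weaker bound does, in any degree.

Positivity will follow from a more precise statement.  Call
$\rho\colon(a,b)\to(0,\infty)$ \emph{admissible} if it is integrable and
\begin{equation}\label{eq:admissible}
 (x-a)\rho(x)\ \text{is nondecreasing},\qquad
 (b-x)\rho(x)\ \text{is nonincreasing}.
\end{equation}

\begin{theorem}[Separation theorem]\label{thm:separation}
If $\rho$ is admissible, then for $1\leq i\leq n-1$,
\begin{equation}\label{eq:separation}
 \int_a^{\tau_i}\rho\,dx<w_1(\rho)+\cdots+w_i(\rho)
 <\int_a^{\tau_{i+1}}\rho\,dx .
\end{equation}
\end{theorem}

For Gaussian rules these are the inequalities of Chebyshev, Markov and
Stieltjes \cite[\S3.41]{Szego1975}.  For $\rho=1$ we also obtain a lower bound
that does not depend on the knots.  Put
\begin{equation}\label{eq:constants}
 D_p=(p+1)2^{p+1},\qquad \kappa_p=(4p+4)^{-3p-4},\qquad K_p=D_p/\kappa_p .
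\end{equation}

\begin{theorem}[Mesh-independent stability]\label{thm:stability}
For every knot vector \eqref{eq:knots} and every $i$,
\begin{equation}\label{eq:lower}
 w_i\geq\kappa_p\int_a^b|L_i|\,dx .
\end{equation}
For every $s\in\cS$ and $1\leq q<\infty$,
\begin{equation}\label{eq:norms}
 K_p^{-1}\|s\|_q\leq\Bigl(\sum_{i=1}^{n}w_i|s(\tau_i)|^q\Bigr)^{1/q}
 \leq K_p\|s\|_q .
\end{equation}
\end{theorem}

The case $q=2$ is the spectral equivalence of the lumped and consistent mass
matrices.  Corollary~\ref{cor:mass} extends it to tensor products and variable
densities.

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
For admissible $\rho$, the inequalities \eqref{eq:separation} show that the
partial sums $w_1(\rho)+\cdots+w_i(\rho)$, $0\leq i\leq n$, increase strictly
from $0$ to $\int_a^b\rho$.  So every weight is positive.  A Jacobi weight with
$-1<\alpha,\beta\leq0$ is admissible, and this includes $\rho=1$.  If
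$\alpha>0$, Proposition~\ref{prop:jacobi} gives a rule with a nonpositive
weight.  The case $\beta>0$ follows by reflection.
\end{proof}

Theorems~\ref{thm:separation} and~\ref{thm:stability} are proved in four steps.

\begin{enumerate}
\item Total positivity makes the B-spline coefficients of $c$ alternate.  Hence
the jumps of $c^{(p)}$ at simple knots alternate too.
\item This limits the oscillation of $u-\lambda(x-a)c'$ for every $u\in\cS$.
It follows that the interpolant of a unit step, divided by $(x-a)c'$, is
monotone to the left of the step.
\item Integration by parts turns an integral of this interpolant into an
integral of $1\pm c$ against a positive measure.  The equality
$\|c\|_\infty=1$ then gives the sign.
\item For $\rho=1$, the same computation writes $w_i$ as an integral of a
nonnegative multiple of a Wronskian.  The leading coefficient of that Wronskian
gives \eqref{eq:lower}.
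\end{enumerate}

The moment theory of weak Chebyshev systems provides positive spline rules of
Gaussian type \cite{MicchelliPinkus1977}.  Those rules have about $n/2$ nodes,
so they do not come with a Lagrange basis of $\cS$.  The usual proof of
separation also needs two interpolation conditions per node, and only one is
available here.  We use two other classical devices.  One is to prove that a
quotient is monotone by counting the zeros in a pencil, as in interlacing
theorems of V.~Markov's type; see \cite{Foucart2005} for such theorems on
B-splines.  The other is the Leibniz--Bonnet argument for an oscillating
integrand with a monotone factor.  What makes them applicable is
Lemma~\ref{lem:zigzag}, which controls the pencil although $c'$ is less smooth
than the elements of $\cS$.

Sections~\ref{sec:coefficients}--\ref{sec:wronskian} carry out the four steps.
Section~\ref{sec:mass} treats norms and mass matrices, and
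Section~\ref{sec:sharp} contains the counterexamples.  Knots of multiplicity
$p$ are handled in Appendix~\ref{app:full}.  Appendix~\ref{app:signs} lists the
sign conventions.

\section{Alternating coefficients and critical points}\label{sec:coefficients}

Let $B_1,\ldots,B_n$ be the B-spline basis of $\cS$.  These functions are
nonnegative and sum to one.  The support of $B_j$ is $[t_j,t_{j+p+1}]$, and
\[
 m_j:=\int_a^bB_j\,dx=\frac{t_{j+p+1}-t_j}{p+1}.
\]
A \emph{knot interval} is a nonempty interval $(t_k,t_{k+1})$.  Besides the
formula for the derivative of a B-spline series, we use three known results.

\begin{enumerate}
\item[(A)] There is exactly one pair consisting of a spline $c\in\cS$ and
points $\tau_1<\cdots<\tau_n$ of $[a,b]$ such that $\|c\|_\infty=1$ and
$c(\tau_i)=(-1)^{n-i}$.  These points are unisolvent, $\tau_1=a$, and
$\tau_n=b$ \cite{Demko1985}, \cite[Chapter~XIII]{deBoor2001}.
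\item[(B)] Every B-spline collocation matrix at increasing points is totally
nonnegative.  A spline has at most as many sign changes as its sequence of
B-spline coefficients \cite{deBoor1976,deBoor2001}.
\item[(C)] If $s=\sum_ja_jB_j$, then $\max_j|a_j|\leq D_p\|s\|_\infty$ and
$\sum_jm_j|a_j|^q\leq D_p^q\|s\|_q^q$ for $1\leq q<\infty$
\cite{SchererShadrin1999}.
\end{enumerate}

Put $A=(B_j(\tau_i))_{i,j}$ and write
\[
 L_i=\sum_je_{ji}B_j,\qquad c=\sum_j\gamma_jB_j ,
\]
so that $(e_{ji})=A^{-1}$.  By (B) and Cramer's rule,
$(-1)^{i+j}e_{ji}\geq0$.  The rows of $A$ sum to one, and hence so do the rows
of $A^{-1}$.  Together with (C), this gives
\begin{equation}\label{eq:gamma}
 1\leq(-1)^{n-j}\gamma_j=\sum_i|e_{ji}|\leq D_p .
\end{equation}
In particular we recover Demko's bound
\begin{equation}\label{eq:lebesgue}
 \sum_i|L_i(x)|\leq D_p\qquad(a\leq x\leq b).
\end{equation}

\begin{lemma}[Top derivative]\label{lem:top}
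Let $s=\sum_ja_jB_j$, where $\sigma(-1)^ja_j\geq0$ for all $j$ and a fixed
$\sigma\in\{\pm1\}$.  If $J=(t_k,t_{k+1})$ is a knot interval and
$k-p\leq j\leq k$, then
\begin{equation}\label{eq:top}
 \sigma(-1)^ks^{(p)}\geq\frac{p!\,|a_j|}{(t_{j+p+1}-t_j)^p}
 \qquad\text{on }J.
\end{equation}
\end{lemma}

\begin{proof}
Put $a_l^{(0)}=a_l$.  On $J$, the B-spline coefficients of $s^{(r)}$ are
\[
 a_l^{(r)}=(p+1-r)\,\frac{a_l^{(r-1)}-a_{l-1}^{(r-1)}}{t_{l+p+1-r}-t_l},
 \qquad k-p+r\leq l\leq k,
\]
and $s^{(p)}=a_k^{(p)}$.  Each denominator is the length of an interval
containing $J$.  By induction $\sigma(-1)^la_l^{(r)}\geq0$, so there is no
cancellation in the numerators.

Let $l_r=\max(j,k-p+r)$.  Then $l_0=j$, $l_p=k$, and
$l_r-l_{r-1}\in\{0,1\}$.  Since $j\leq l_r\leq j+r$, the denominator for
$l=l_r$ is at most $t_{j+p+1}-t_j$.  Therefore
\[
 |a_{l_r}^{(r)}|\geq\frac{p+1-r}{t_{j+p+1}-t_j}\,|a_{l_{r-1}}^{(r-1)}| .
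\]
Iterating over $r=1,\ldots,p$ proves \eqref{eq:top}.
\end{proof}

\emph{From here to the end of Section~\ref{sec:wronskian}, every interior knot
has multiplicity at most $p-1$.}  For $p=1$ this means that there are no
interior knots.  Thus $\cS\subset C^1[a,b]$.  The space $\cS'$ of derivatives
is a spline space of degree $p-1$ and dimension $n-1$.  By (B),
\begin{equation}\label{eq:count}
 \text{an element of $\cS'$ has at most $n-2$ sign changes.}
\end{equation}
Write $I_k=(\tau_k,\tau_{k+1})$.

\begin{lemma}[Critical points]\label{lem:critical}
On $I_k$ the derivative $c'$ is nonzero and has the sign of $c(\tau_{k+1})$.
Moreover $c'(a)\neq0$ and $c'(b)\neq0$.  If $1<j<n$, every element of $\cS$ is
$C^2$ near $\tau_j$, and
\[
 c'(\tau_j)=0,\qquad c''(\tau_j)\neq0 .
\]
\end{lemma}

\begin{proof}
Put $\sigma_k=c(\tau_{k+1})=-c(\tau_k)$.  Each $I_k$ contains a point where
$\sigma_kc'>0$.  These points already give $n-2$ sign changes of $c'$.

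Suppose that $\sigma_kc'(y)\leq0$ for some $y\in I_k$.  By
Lemma~\ref{lem:top} and \eqref{eq:gamma}, $c$ is constant on no interval.
Since $|c|\leq1$, both $(\tau_k,y)$ and $(y,\tau_{k+1})$ contain points where
$\sigma_kc'>0$.  For small $\eta>0$, the spline $c'-\eta\sigma_k$ then has at
least $n$ sign changes.  This contradicts \eqref{eq:count}.

By \eqref{eq:gamma}, all B-spline coefficients of $c'$ are nonzero.  The value
of $c'$ at $a$, at $b$, or at a knot of multiplicity $p-1$ is one of these
coefficients.  An interior node $\tau_j$ is an extremum, so $c'(\tau_j)=0$.
Hence $\tau_j$ is not a knot of multiplicity $p-1$, and the $C^2$ assertion
follows.

Finally, interior nodes exist only if $p\geq2$, and then $x-\tau_j\in\cS'$.  If
$c''(\tau_j)=0$, the spline $c'-\eta\sigma_j(x-\tau_j)$ has, for small
$\eta>0$, at least three sign changes on $I_{j-1}\cup\{\tau_j\}\cup I_j$ and at
least $n$ in all.  This again contradicts \eqref{eq:count}.
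\end{proof}

\section{Monotone quotients}\label{sec:quotient}

The next lemma involves only the signs of the coefficients of $g$.

\begin{lemma}[Forbidden zigzag]\label{lem:zigzag}
Let $g\in\cS$ have nonzero B-spline coefficients of alternating sign, and let
$\sigma$ be the sign of $g'(a)$.  Let $u\in\cS$ and $\lambda>0$, and put
\[
 f=u-\lambda(x-a)g' .
\]
Then there are no points $a\leq x_0<\cdots<x_n\leq b$ such that
\begin{equation}\label{eq:zigzag}
 (-1)^{k-1}\sigma\bigl(f(x_k)-f(x_{k-1})\bigr)>0\qquad(1\leq k\leq n).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that such points exist.  Since $f$ is continuous, we may assume that
none of them is a knot.  Separate the multiple interior knots slightly, keeping
the B-spline coefficients of $u$ and $g$ fixed.  The values $f(x_k)$ change
continuously, and $\sigma$ does not change.  We may therefore assume that the
interior knots $\xi_1<\cdots<\xi_N$ are simple, where $N=n-p-1$.  If $N=0$,
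then $f$ is a polynomial of degree at most $n-1$, and \eqref{eq:zigzag} is
impossible.  So let $N\geq1$.  Then $p\geq2$ and $f\in C^{p-2}$.

By \eqref{eq:zigzag}, $f'$ takes alternating signs at $n$ points, beginning
with $\sigma$.  If a continuous piecewise polynomial takes alternating signs at
$r$ points, then its derivative does so at $r-1$ points, beginning with the
opposite sign.  Apply this $p-2$ times.  The function $h=f^{(p-1)}$ takes
alternating signs at $N+3$ points $y_0<\cdots<y_{N+2}$, none of them a knot,
beginning with $\theta=(-1)^p\sigma$.  Hence
\begin{equation}\label{eq:increments}
 h(y_k)-h(y_{k-1})\ \text{has sign}\ (-1)^k\theta\qquad(1\leq k\leq N+2).
\end{equation}

Let $J_0,\ldots,J_N$ be the knot intervals from left to right.  On each of them
\[
 h=u^{(p-1)}-\lambda(p-1)g^{(p-1)}-\lambda(x-a)g^{(p)}
\]
is affine, and the first two terms are continuous on $[a,b]$.  The $j$th
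coefficient of $g$ has sign $\sigma(-1)^j$.  By Lemma~\ref{lem:top}, $g^{(p)}$
has sign $\sigma(-1)^{p+1+k}$ on $J_k$, and so does its jump at $\xi_k$.
Because $\lambda(\xi_k-a)>0$, the jump of $h$ at $\xi_k$ has sign
$(-1)^k\theta$.

Let $d_k\in\{-1,0,1\}$ be the sign of the slope of $h$ on $J_k$.  From left to
right, the slopes and jumps of $h$ have the signs
\begin{equation}\label{eq:list}
 d_0,\ -\theta,\ d_1,\ \theta,\ d_2,\ \ldots,\ (-1)^N\theta,\ d_N .
\end{equation}
By \eqref{eq:increments}, this list has an alternating subsequence of length
$N+2$ beginning with $-\theta$.  If we write $\theta$ in front of the list, it
must therefore have at least $N+2$ sign changes.  But an entry inserted between
two opposite signs creates no new sign change.  So the extended list has
exactly $N$ sign changes before its last entry, and at most $N+1$ in all.  This
is a contradiction.
\end{proof}

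Define the normalized Chebyshev splines and the step interpolants by
\begin{equation}\label{eq:steps}
 C_i=c(\tau_i)\,c,\qquad U_i=\sum_{j>i}L_j,\qquad V_i=1-U_i=\sum_{j\leq i}L_j .
\end{equation}
Thus $C_i(\tau_i)=1$ and $C_{i+1}=-C_i$.  For $1\leq i\leq n-1$, the spline
$U_i$ vanishes at $\tau_1,\ldots,\tau_i$.  By Lemma~\ref{lem:critical}, the
quotient
\begin{equation}\label{eq:Q}
 Q_i=U_i/C_{i+1}'
\end{equation}
extends continuously to $[a,\tau_{i+1})$, with $Q_i(a)=0$.

\begin{proposition}[Monotone quotient]\label{prop:quotient}
For $1\leq i\leq n-1$, the function $Q_i(x)/(x-a)$ is nonnegative and
nondecreasing on $(a,\tau_{i+1})$.
\end{proposition}

\begin{proof}
Write $U=U_i$, $C=C_{i+1}$ and $\Phi=Q_i/(x-a)$.  On $I_k$, the derivative $C'$
has sign $(-1)^{k-i}$.

Suppose first that $\Phi(y)<0$ at some $y\in I_j$, where $j\leq i$.  Then
$U(y)$ has sign $-(-1)^{j-i}$.  Let $v\in\cS$ interpolate $-C$ at
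$\tau_1,\ldots,\tau_j$ and $C$ at the other nodes.  For small $\eta>0$, the
increments of $U+\eta v$ have the following signs:
\[
 \begin{array}{c|cccc}
 \text{interval}&I_k\ (k<j)&(\tau_j,y)&(y,\tau_{j+1})&I_k\ (k>j)\\ \hline
 \text{sign}&-(-1)^{k-i}&-(-1)^{j-i}&(-1)^{j-i}&(-1)^{k-i}
 \end{array}
\]
Here we used that the increment of $U$ over $I_k$ is $\delta_{ik}$.  These $n$
signs alternate, contrary to \eqref{eq:count}.  By continuity, $\Phi\geq0$ on
all of $(a,\tau_{i+1})$.

Suppose next that $\Phi(z_1)>\Phi(z_2)$ with $z_1<z_2$.  We may assume that
$z_1$ and $z_2$ are not nodes.  Choose $\lambda$ strictly between the two
values and different from $\Phi(\tau_2),\ldots,\Phi(\tau_i)$.  Then
$\lambda>0$.  Put $f=U-\lambda(x-a)C'$, so that
\[
 f=(x-a)\,C'\cdot(\Phi-\lambda)\qquad\text{on }(a,\tau_{i+1}).
\]
Let $Z$ consist of $z_1$, $z_2$ and the points $\tau_j\pm\delta$ for
$2\leq j\leq i$.  Take $\delta$ so small that the intervals
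$[\tau_j-\delta,\tau_j+\delta]$ are disjoint, lie in $(a,\tau_{i+1})$, avoid
$z_1$ and $z_2$, and contain no zero of $\Phi-\lambda$.

Along $Z$, the factor $C'$ begins with sign $(-1)^{1-i}$ and changes sign $i-1$
times.  The factor $\Phi-\lambda$ never changes sign at the same step as $C'$.
It changes sign at least once if it begins positive, and at least twice if it
begins negative.  In either case $Z$ contains points $x_1<\cdots<x_{i+1}$ such
that
\[
 f(x_k)\ \text{has sign}\ (-1)^{k-i}\qquad(1\leq k\leq i+1).
\]
In particular $f(x_{i+1})<0$.

Add the point $x_0=a$, where $f=0$.  For $i+2\leq k\leq n$, add the point
$x_k=\tau_{k-1}$.  This is an interior node, so $f(x_k)=1$ and
$C(x_k)=(-1)^{k-i}$.  For small $\eta>0$, the increment of $f+\eta C$ from
$x_{k-1}$ to $x_k$ now has sign $(-1)^{k-i}$ for every $k=1,\ldots,n$.  Since
$C'(a)$ has sign $(-1)^{1-i}$, this contradicts Lemma~\ref{lem:zigzag} with
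$g=C$ and $u=U+\eta C$.
\end{proof}

\section{A Stieltjes integral and the separation theorem}\label{sec:separation}

Let $\rho$ be admissible.  The two conditions in \eqref{eq:admissible} exclude
jumps in opposite directions, so $\rho$ is continuous.  Monotonicity and
integrability give $(x-a)\rho(x)\to0$ as $x\downarrow a$.

\begin{lemma}[One-sided integrals]\label{lem:one-sided}
For $1\leq i\leq n-1$,
\begin{align}
 \int_a^{\tau_i}U_i\rho\,dx&\leq0<\int_a^{\tau_{i+1}}U_i\rho\,dx,
 \label{eq:left}\\
 \int_{\tau_{i+1}}^bV_i\rho\,dx&\leq0<\int_{\tau_i}^bV_i\rho\,dx .
 \label{eq:right}
\end{align}
\end{lemma}

\begin{proof}
Write $C=C_{i+1}$.  On $(a,\tau_{i+1})$ put
\[
 H=\rho\,Q_i=(x-a)\rho\cdot\frac{Q_i}{x-a}.
\]
By Proposition~\ref{prop:quotient}, $H$ is continuous and nondecreasing, and
$H(a+)=0$.  It is not identically zero, because $U_i(\tau_{i+1})=1$.  So $dH$
is a nonzero positive measure without atoms.

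We have $U_i\rho=HC'$, and this function is integrable.  Fubini's theorem gives
\begin{equation}\label{eq:stieltjes}
 \int_a^yU_i\rho\,dx=\int_{(a,y)}\bigl(C(y)-C(x)\bigr)\,dH(x)
 \qquad(a\leq y\leq\tau_{i+1}).
\end{equation}
For $y=\tau_i$, the integrand on the right is $-1-C\leq0$.  For
$y=\tau_{i+1}$, it is $1-C$, which is positive except at finitely many points.
This proves \eqref{eq:left}.

The reflection $x\mapsto a+b-x$ preserves admissibility.  It takes the Demko
points to those of the reflected knot vector, and it takes $V_i$ to the step
interpolant $U_{n-i}$ of the reflected space.  So \eqref{eq:right} follows from
\eqref{eq:left}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separation} for multiplicities at most
$p-1$]
The partial sum in \eqref{eq:separation} is $W=\int_a^bV_i\rho$.  Since
$U_i+V_i=1$,
\begin{align*}
 W-\int_a^{\tau_i}\rho
 &=\int_{\tau_i}^bV_i\rho-\int_a^{\tau_i}U_i\rho,\\
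 \int_a^{\tau_{i+1}}\rho-W
 &=\int_a^{\tau_{i+1}}U_i\rho-\int_{\tau_{i+1}}^bV_i\rho .
\end{align*}
Both right sides are positive by Lemma~\ref{lem:one-sided}.
\end{proof}

\section{From a Wronskian formula to a uniform lower bound}\label{sec:wronskian}

For $\rho=1$, each weight is the integral of an explicit nonnegative function.

\begin{proposition}[Wronskian formula]\label{prop:formula}
For $1\leq i\leq n$,
\begin{equation}\label{eq:formula}
 w_i=\int_a^b(1-C_i)\,\frac{|L_i'c'-L_ic''|}{(c')^2}\,dx .
\end{equation}
\end{proposition}

\begin{proof}
Let $i\geq2$, and put $Q_n=0$.  Since $L_i=U_{i-1}-U_i$ and $C_{i+1}=-C_i$,
\[
 R:=L_i/C_i'=Q_{i-1}+Q_i\qquad\text{on }[a,\tau_i).
\]
By Proposition~\ref{prop:quotient}, $R$ is nondecreasing.  It is continuous and
piecewise rational, and $R(a)=0$.  As in \eqref{eq:stieltjes},
\[
 \int_a^{\tau_i}L_i\,dx=\int_a^{\tau_i}(1-C_i)R'\,dx .
\]
Apart from finitely many points, $R'=|R'|=|L_i'c'-L_ic''|/(c')^2$.  This is the
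part of \eqref{eq:formula} over $(a,\tau_i)$, which is empty when $i=1$.  The
part over $(\tau_i,b)$ follows by reflection.
\end{proof}

\begin{proposition}[Coefficient bound]\label{prop:coefficient}
For $1\leq i\leq n$,
\begin{equation}\label{eq:coefficient}
 w_i\geq\kappa_p\sum_{j=1}^{n}m_j|e_{ji}| .
\end{equation}
\end{proposition}

\begin{proof}
Fix $j$, and let $J$ be a longest knot interval in the support of $B_j$.  Its
length $h$ satisfies
\[
 h\geq m_j,\qquad t_{j+p+1}-t_j\leq(p+1)h .
\]
Let $\mu$ and $\nu$ be the coefficients of $x^p$ in $L_i|_J$ and $c|_J$.  The
B-spline coefficients of both splines alternate, weakly in the case of $L_i$.
So Lemma~\ref{lem:top} and \eqref{eq:gamma} give
\begin{equation}\label{eq:leading}
 |\mu|\geq\frac{|e_{ji}|}{((p+1)h)^p},\qquad
 |\nu|\geq\frac{1}{((p+1)h)^p}.
\end{equation}

On $J$, the function $(1-C_i)(L_i'c'-L_ic'')$ is a polynomial of degree at most
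$3p-2$.  Its coefficient of $x^{3p-2}$ has absolute value
\[
 |\nu|\cdot\bigl(p^2-p(p-1)\bigr)|\mu\nu|=p|\mu|\nu^2 .
\]
We use two classical inequalities on an interval of length $h$
\cite{DeVoreLorentz1993}.  By the theorem of Korkin and Zolotarev, a monic
polynomial of degree $d$ has $L^1$ norm at least $4(h/4)^{d+1}$.  By Markov's
inequality, $|c'|\leq2p^2/h$ on $J$.  Hence the integral over $J$ of the
integrand in \eqref{eq:formula} is at least
\[
 \frac{h^2}{4p^4}\cdot p|\mu|\nu^2\cdot4\Bigl(\frac h4\Bigr)^{3p-1}
 \geq\frac{|e_{ji}|\,h}{p^3(4p+4)^{3p}}
 \geq\frac{m_j|e_{ji}|}{p^3(4p+4)^{3p}} .
\]
A given knot interval is chosen for at most $p+1$ indices $j$.  Sum over $j$
and use $p^3(p+1)\leq(4p+4)^4$.
\end{proof}

Appendix~\ref{app:full} extends Theorem~\ref{thm:separation} and
Proposition~\ref{prop:coefficient} to all knot vectors \eqref{eq:knots}.  We now
drop the restriction on multiplicities.

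\section{Norm equivalence and lumped mass matrices}\label{sec:mass}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Since $\int|L_i|\leq\sum_jm_j|e_{ji}|$, inequality \eqref{eq:lower} follows
from \eqref{eq:coefficient}.

Let $s=\sum_ja_jB_j$.  The weights are positive, and exactness gives
$\sum_iw_iB_j(\tau_i)=m_j$.  By Jensen's inequality and (C),
\[
 \sum_iw_i|s(\tau_i)|^q
 \leq\sum_iw_i\sum_jB_j(\tau_i)|a_j|^q
 =\sum_jm_j|a_j|^q\leq D_p^q\|s\|_q^q .
\]
In the other direction, H\"older's inequality and \eqref{eq:lebesgue} give
\[
 |s|^q\leq D_p^{q-1}\sum_i|s(\tau_i)|^q|L_i| .
\]
Integrating and using \eqref{eq:lower}, we obtain
$\|s\|_q^q\leq D_p^{q-1}\kappa_p^{-1}\sum_iw_i|s(\tau_i)|^q$.
\end{proof}

To allow a variable density we need to know that $L_i$ is concentrated near
$\tau_i$.  The argument is a first-moment version of the localization of
inverses of band matrices \cite{Demko1977}.

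\begin{lemma}[First moment]\label{lem:moment}
If every knot interval has length at most $h$, then
\[
 \int_a^b|x-\tau_i|\,|L_i(x)|\,dx\leq2(p+1)\kappa_p^{-2}h\,w_i .
\]
\end{lemma}

\begin{proof}
The matrix $G=(w_kB_j(\tau_k)/m_j)_{k,j}$ is nonnegative, and its columns sum
to one.  Its inverse has entries $m_je_{jk}/w_k$.  By \eqref{eq:coefficient},
$G^{-1}$ has norm at most $\kappa_p^{-1}$ on $\ell^1$.

Put $X_j=m_je_{ji}$ and $Y_j=|t_j-\tau_i|X_j$.  Then $(GX)_k=w_i\delta_{ik}$,
so
\[
 (GY)_k=\sum_jG_{kj}\bigl(|t_j-\tau_i|-|\tau_k-\tau_i|\bigr)X_j .
\]
If $G_{kj}\neq0$, then $|\tau_k-t_j|\leq(p+1)h$.  Hence
$\|GY\|_1\leq(p+1)h\|X\|_1$, and
\[
 \|X\|_1\leq\kappa_p^{-1}w_i,\qquad \|Y\|_1\leq(p+1)h\kappa_p^{-2}w_i .
\]
The integral to be estimated is at most $\|Y\|_1+(p+1)h\|X\|_1$.
\end{proof}

Now take a tensor product of $d$ spline spaces of degree $p$ on a box $\Omega$.
For a multi-index $\mathbf i$, let $L_{\mathbf i}$, $\tau_{\mathbf i}$ and
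$w_{\mathbf i}$ be the product Lagrange function, node and weight.  Let
$\omega>0$ be continuous on the closed box.  In applications $\omega$ is the
material density times the Jacobian of the geometry map.  Put
\[
 M=\Bigl(\int_\Omega L_{\mathbf i}L_{\mathbf j}\,\omega\Bigr),\qquad
 \widehat M=\diag\bigl(w_{\mathbf i}\,\omega(\tau_{\mathbf i})\bigr),\qquad
 \widetilde M=\diag\Bigl(\int_\Omega L_{\mathbf i}\,\omega\Bigr).
\]
These are the consistent mass matrix, its nodal lumping and its row-sum
lumping.  Write $\osc(h)$ for the modulus of continuity of $\omega$ with
respect to the maximum norm.

\begin{corollary}\label{cor:mass}
On every mesh, $\widehat M$ is positive definite and
\begin{equation}\label{eq:mass}
 \Lambda^{-1}\widehat M\preceq M\preceq\Lambda\widehat M,\qquad
 \Lambda=K_p^{2d}\,\frac{\max\omega}{\min\omega}.
\end{equation}
If every knot interval has length at most $h$, then
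\begin{equation}\label{eq:rowsum}
 \bigl|\widetilde M_{\mathbf i\mathbf i}-\widehat M_{\mathbf i\mathbf i}\bigr|
 \leq\bigl(2d(p+1)+1\bigr)\kappa_p^{-d-1}\osc(h)\,w_{\mathbf i}.
\end{equation}
Thus $\widetilde M$ is positive definite once $h$ is below a threshold that
depends only on $p$, $d$ and $\omega$, however the mesh is graded.
\end{corollary}

\begin{proof}
For $d=1$ and $\omega=1$, \eqref{eq:mass} is \eqref{eq:norms} with $q=2$.
Kronecker products preserve inequalities between positive semidefinite
matrices.  Bounding $\omega$ by its extreme values gives the general case.  For
\eqref{eq:rowsum}, multiply
\[
 |\omega(x)-\omega(\tau_{\mathbf i})|
 \leq\osc(h)\Bigl(1+h^{-1}\sum_{r=1}^{d}|x_r-\tau_{\mathbf i,r}|\Bigr)
\]
by $|L_{\mathbf i}(x)|$ and integrate.  Then apply \eqref{eq:lower} and
Lemma~\ref{lem:moment} to the univariate factors.
\end{proof}

By the min--max principle, replacing $M$ with $\widehat M$ changes each
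generalized eigenvalue of a positive semidefinite stiffness matrix by a factor
between $\Lambda^{-1}$ and $\Lambda$.

\section{Sharpness and scope}\label{sec:sharp}

Both counterexamples use $[a,b]=[0,1]$ and a single simple knot at a small
$\varepsilon>0$.  Then $n=p+2$, and $\cS$ is spanned by the polynomials of
degree at most $p$ and
\[
 \varphi(x)=(1-x/\varepsilon)_+^p .
\]
Let $T(x)=T_p(1-2x)$ be the shifted Chebyshev polynomial.  Its extrema are
$0=z_0<\cdots<z_p=1$, and $T(z_j)=(-1)^j$.  These are the Demko points of the
space without interior knots.  The first Lagrange function of that space is
\[
 \ell(x)=\prod_{j=1}^{p}(1-x/z_j).
\]

\begin{proposition}[Positive Jacobi exponents]\label{prop:jacobi}
Let $\rho=x^\alpha(1-x)^\beta$ with $\alpha>0$ and $\beta>-1$, and suppose that
$\alpha(p-1)>1$.  Then some space of degree $p$ with at most one interior knot
has a Demko weight $w_i(\rho)\leq0$.
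\end{proposition}

\begin{proof}
Write $C_2=P-\gamma\varphi$, where $P$ is a polynomial.  Since $|P|\leq1$ on
$[\varepsilon,1]$, the coefficients of $P$ remain bounded as
$\varepsilon\to0$.  So does $\gamma=P(0)+1$.  On $[0,\varepsilon]$, the spline
$C_2$ is within $O(\varepsilon)$ of the monotone function
$P(0)-\gamma\varphi$.  Hence $\tau_3>\varepsilon$ for small $\varepsilon$.  On
the other hand, $C_2'$ has $p$ zeros, and at most $p-1$ of them lie in
$[\varepsilon,1]$.  Hence $\tau_2<\varepsilon$.

The conditions $C_2(\tau_2)-C_2(0)=2$ and $C_2'(\tau_2)=0$ read
\begin{equation}\label{eq:cluster}
 \gamma\bigl(1-\varphi(\tau_2)\bigr)=2+O(\varepsilon),\qquad
 \gamma p\,\varphi(\tau_2)^{(p-1)/p}=-\varepsilon P'(\tau_2).
\end{equation}
The first gives $\gamma\geq2-O(\varepsilon)$, and then the second gives
$\varphi(\tau_2)\to0$.  Consequently $\gamma\to2$ and $P(\tau_2)\to1$.

Pass to a subsequence along which $P$ and the nodes converge.  The limit of $P$
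has norm one on $[0,1]$ and takes the values $1,-1,1,\ldots$ at the limits of
$\tau_2,\ldots,\tau_{p+2}$.  It is therefore $T$.  So $P\to T$ and
$\tau_{j+2}\to z_j$ as $\varepsilon\to0$.  Since $T'(0)=-2p^2$,
\eqref{eq:cluster} yields
\[
 \varphi(\tau_2)\sim(p\varepsilon)^{p/(p-1)} .
\]

Suppose that all weights are positive for all small $\varepsilon$.  Exactness
on $\varphi$ gives
\[
 w_1(\rho)+w_2(\rho)\varphi(\tau_2)=\int_0^\varepsilon\varphi\rho\,dx
 =O(\varepsilon^{1+\alpha}).
\]
As $1+\alpha>p/(p-1)$, both $w_1(\rho)$ and $w_2(\rho)$ tend to zero.  Apply
the rule to the polynomial $\prod_{j\geq3}(1-x/\tau_j)$, which has degree $p$,
and let $\varepsilon\to0$.  We obtain $\int_0^1\ell\rho=0$.  Thus the space
without interior knots has first weight zero.
\end{proof}

\begin{proposition}[No threshold above one]\label{prop:threshold}
For every $p\geq1$ and $\eta>0$, there are a spline space of degree $p$ and
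unisolvent nodes, including both endpoints, whose oscillating spline satisfies
$\|c\|_\infty<1+\eta$ and whose first weight $w_1$ is negative.
\end{proposition}

\begin{proof}
Fix $\theta\in(0,1)$.  Let $\varepsilon<z_1$, and choose
$y\in(0,\varepsilon)$ with $\varphi(y)=\theta$.  Take the nodes
$0,y,z_1,\ldots,z_p$.  The splines vanishing at $z_1,\ldots,z_p$ are spanned by
$\ell$ and $\varphi$.  So the nodes are unisolvent if $\ell(y)\neq\theta$,
which holds for small $\varepsilon$.

Up to sign, the oscillating spline is $T+\delta\ell-\gamma\varphi$, where
\[
 1+\delta-\gamma=-1,\qquad T(y)+\delta\ell(y)-\gamma\theta=1 .
\]
As $\varepsilon\to0$, we get $\delta\to2\theta/(1-\theta)$.  On
$[\varepsilon,1]$ this spline is bounded by $1+|\delta|\,\|\ell\|_\infty$.  On
$[0,\varepsilon]$ it is within $o(1)$ of a monotone function going from $-1$ to
$1+\delta$.  Hence $\|c\|_\infty<1+\eta$ if first $\theta$ and then
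$\varepsilon$ are small.

Exactness on $\varphi$ and $\ell$ gives
\[
 w_1+\theta w_2=\frac{\varepsilon}{p+1},\qquad
 w_1+\ell(y)w_2=\int_0^1\ell\,dx .
\]
The last integral is a Demko weight of the polynomial space, so it is positive.
Therefore $w_1\to-\theta(1-\theta)^{-1}\int_0^1\ell<0$ as $\varepsilon\to0$.
\end{proof}

\begin{remark}[Scope]
For polynomials and $\rho=1$, positivity is Imhof's theorem, and we claim no
novelty in that case.  The constants $\kappa_p$ and $K_p$ are independent of the
knots, but their dependence on $p$ has not been optimized.
Corollary~\ref{cor:mass} concerns the definiteness and stability of the lumped
mass matrix.  It does not address the order of accuracy of the lumped scheme or
the cost of using a nonlocal basis, both of which are discussed in
\cite{VoetSande2025}.
\end{remark}

\appendix

\section{Knots of full multiplicity}\label{app:full}

Cut $[a,b]$ into blocks at the interior knots of multiplicity $p$.  On the
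$r$th block, $\cS$ restricts to a spline space $\cS_r$ of dimension $n_r$ whose
interior multiplicities are at most $p-1$.  The space $\cS$ consists of all
continuous functions whose restrictions lie in the $\cS_r$.  Hence
\[
 n=1+\sum_r(n_r-1).
\]

By (A), the Chebyshev spline of each block has modulus one at both ends of the
block.  With suitable signs, these splines join to an element of $\cS$ of norm
one that alternates at $n$ points.  By uniqueness, the Demko points of $\cS$
are the union of the Demko points of the blocks.  The restriction of $L_i$ to a
block is the Lagrange function of that block at $\tau_i$ if $\tau_i$ belongs to
the block, and is zero otherwise.  The rule for $\cS$ is thus the composite of
the rules for the $\cS_r$.

An admissible $\rho$ is admissible on every subinterval $(a',b')$, because
$(x-a')/(x-a)$ is nondecreasing and $(b'-x)/(b-x)$ is nonincreasing there.
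Given $i<n$, let $[a',b']$ be the block containing $[\tau_i,\tau_{i+1}]$.  Then
$w_1(\rho)+\cdots+w_i(\rho)$ equals $\int_a^{a'}\rho$ plus the corresponding
partial sum for that block.  So \eqref{eq:separation} follows from the same
inequalities on $[a',b']$.

Finally, the nonzero restrictions of the $B_j$ to a block are the B-splines of
that block.  Both sides of \eqref{eq:coefficient} are therefore additive over
blocks, since $\sum_jm_j|e_{ji}|=\int_a^b\sum_j|e_{ji}|B_j$.  This completes
the proofs of Theorem~\ref{thm:separation} and
Proposition~\ref{prop:coefficient}.

\section{Signs and normalizations}\label{app:signs}

\begin{description}
\item[Coefficients.]  The $j$th B-spline coefficient of $c$ has sign
$(-1)^{n-j}$ and modulus at least one.  That of $L_i$ is zero or has sign
$(-1)^{i+j}$.

\item[Orientation.]  The spline $C_{i+1}$ rises from $-1$ to $1$ on $I_i$.  Its
derivative has sign $(-1)^{k-i}$ on $I_k$.

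\item[Jumps.]  In Lemma~\ref{lem:zigzag}, the alternation of $f^{(p-1)}$ begins
with $\theta=(-1)^p\sigma$, and the jump at $\xi_k$ has sign $(-1)^k\theta$.
This is where $\lambda>0$ is needed, and it is why
Proposition~\ref{prop:quotient} proves nonnegativity before monotonicity.

\item[Wronskian.]  For Simpson's rule on $[-1,1]$ we have $c=2x^2-1$.  The
integrand in \eqref{eq:formula} is $(1+x^2)/2$ for the middle node and
$(1-x^2)/4$ for either endpoint.  This gives the weights
$\frac13,\frac43,\frac13$.
\end{description}

\begin{thebibliography}{99}

\bibitem{deBoor1976}
C.~de Boor, \emph{Total positivity of the spline collocation matrix}, Indiana
Univ. Math. J. \textbf{25} (1976), 541--551.

\bibitem{deBoor2001}
C.~de Boor, \emph{A Practical Guide to Splines}, revised ed., Springer, New
York, 2001.

\bibitem{ClenshawCurtis1960}
C.~W. Clenshaw and A.~R. Curtis, \emph{A method for numerical integration on an
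automatic computer}, Numer. Math. \textbf{2} (1960), 197--205.

\bibitem{Demko1977}
S.~Demko, \emph{Inverses of band matrices and local convergence of spline
projections}, SIAM J. Numer. Anal. \textbf{14} (1977), 616--619.

\bibitem{Demko1985}
S.~Demko, \emph{On the existence of interpolating projections onto spline
spaces}, J. Approx. Theory \textbf{43} (1985), 151--156.

\bibitem{DeVoreLorentz1993}
R.~A. DeVore and G.~G. Lorentz, \emph{Constructive Approximation}, Springer,
Berlin, 1993.

\bibitem{Fejer1933}
L.~Fej\'er, \emph{Mechanische Quadraturen mit positiven Cotesschen Zahlen},
Math. Z. \textbf{37} (1933), 287--309.

\bibitem{Foucart2005}
S.~Foucart, \emph{Interlacing property for B-splines}, J. Approx. Theory
\textbf{135} (2005), 1--21.

\bibitem{Imhof1963}
J.~P. Imhof, \emph{On the method for numerical integration of Clenshaw and
Curtis}, Numer. Math. \textbf{5} (1963), 138--141.

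\bibitem{Jia1988}
R.-Q. Jia, \emph{Spline interpolation at knot averages}, Constr. Approx.
\textbf{4} (1988), 1--7.

\bibitem{LiWang2022}
X.~Li and D.~Wang, \emph{On the significance of basis interpolation for
accurate lumped mass isogeometric formulation}, Comput. Methods Appl. Mech.
Engrg. \textbf{400} (2022), 115533.

\bibitem{MicchelliPinkus1977}
C.~A. Micchelli and A.~Pinkus, \emph{Moment theory for weak Chebyshev systems
with applications to monosplines, quadrature formulae and best one-sided
$L^1$-approximation by spline functions with fixed knots}, SIAM J. Math. Anal.
\textbf{8} (1977), 206--230.

\bibitem{Morken1984}
K.~M{\o}rken, \emph{On two topics in spline theory: discrete splines and the
equioscillating spline}, Master's thesis, University of Oslo, 1984.

\bibitem{SchererShadrin1999}
K.~Scherer and A.~Yu. Shadrin, \emph{New upper bound for the B-spline basis
condition number. II. A proof of de Boor's $2^k$-conjecture}, J. Approx. Theory
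\textbf{99} (1999), 217--229.

\bibitem{Szego1975}
G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical
Society, Providence, RI, 1975.

\bibitem{VoetSande2025}
Y.~Voet and E.~Sande, \emph{On the prospects of interpolatory spline bases for
accurate mass lumping strategies in isogeometric analysis}, arXiv:2510.13510
(2025).

\end{thebibliography}

\end{document}
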